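\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Zhat}{\hat{\ZZ}}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
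\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Genus 0 modular curves over number fields]{A Classification of Genus 0 Modular Curves with Rational Points over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rakvi proved that the modular curves isomorphic to $\PP^1_\Q$ are exactly the members of finitely many one-parameter families of rational functions. We extend this classification to every number field $K$. The modular curves isomorphic to $\PP^1_K$ are exactly the members of finitely many families whose parameters range over $\Q$, and the number of parameters is bounded in terms of $[K:\Q]$. One parameter suffices if and only if $K$ splits no quaternion division algebra over $\Q$. We also show that the modular curves of any given genus over $K$ fall into a number of families of twists that is bounded independently of $K$.
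\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and let $E$ be a non-CM elliptic curve over $K$. The torsion points of $E$ carry a representation
\[\rho_E\colon \Gal_K\to\GL_2(\Zhat),\]
whose image is open by a theorem of Serre \cite{Ser}. Its determinant is the cyclotomic character, with image $D_K:=\chi_\cyc(\Gal_K)\subseteq\Zhat^\times$. Mazur's Program B \cite{Maz} asks, for each $K$, which elliptic curves have their image inside a prescribed group.

Call a subgroup $G\subseteq\GL_2(\Zhat)$ \emph{$K$-admissible} if it is open, contains $-I$ and satisfies $\det G=D_K$. Such a group defines a curve $X_G$ over $K$ with a map $\pi_G$ to the $j$-line. A \emph{modular curve over $K$} is a pair $(X,\pi)$ isomorphic to some $(X_G,\pi_G)$, where isomorphisms are defined over $K$ and commute with the maps to the $j$-line. When $X_G\simeq\PP^1_K$, the answer to Mazur's question is given by the values of a single rational function $\pi_G\in K(t)$. Our aim is to describe all the rational functions that arise in this way.

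For $K=\Q$ this was done by Rakvi \cite{Rak}. The curves are abelian twists of finitely many of them, and they are precisely the specializations at $v\in\Q$ of finitely many functions in $\Q(v)(t)$, finitely many $v$ being excluded. The Kronecker--Weber theorem is essential for this description.

\begin{example}
For $d\in K^\times$, the pair $(\PP^1_K,\,dt^2+1728)$ is modular exactly when $\sqrt d\in K^\cyc$. This follows from \S\ref{sec:mod}, as $\sqrt{j-1728}$ is a modular function with rational Fourier coefficients. Take $K=\Q(\sqrt2)$. The value $d=\sqrt2$ does not give a modular curve. The value $d=2+\sqrt2$ does, although it is not in $\Q^\times K^{\times2}$. So letting $d$ range over $K$ gives too many curves, and letting it range over $\Q$ gives too few.
\end{example}

Our first theorem describes the modular curves of any genus as twists.

\begin{theorem}\label{T1}
For each $g\ge0$ there is an integer $r(g)$ with the following property. For every number field $K$ there are at most $r(g)$ modular curves $(X_i,\pi_i)$ over $K$, and finite abelian groups $\A_i\subseteq\Aut_K(X_i,\pi_i)$, such that the modular curves of genus $g$ over $K$ are exactly the twists of the $(X_i,\pi_i)$ by homomorphisms $\Gal(K^\cyc/K)\to\A_i$.
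\end{theorem}

In genus $0$ it remains to parametrize the twists that have a rational point. This is where most of the work lies.

\begin{definition}
An \emph{$m$-parameter family} over $K$ consists of a nonempty Zariski open set $U\subseteq\Aff^m_\Q$ and a finite $U_K$-morphism $\Pi\colon\PP^1\times U_K\to\PP^1\times U_K$. Thus $\Pi$ is an element of $K(v_1,\dots,v_m)(t)$ that specializes on $U_K$ without a drop in degree. The \emph{members} of the family are the pairs $(\PP^1_K,\Pi_v)$ with $v\in U(\Q)$.
\end{definition}

\begin{theorem}\label{T2}
Let $K$ be a number field. There are finitely many $m$-parameter families over $K$, with $m$ depending only on $[K:\Q]$, such that:
\begin{itemize}
\item every modular curve $(X,\pi)$ over $K$ with $X\simeq\PP^1_K$ is isomorphic to a member of one of the families;
\item every member of each family is a modular curve over $K$.
\end{itemize}
\end{theorem}

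We also determine the fields for which a single parameter is enough, as it is over $\Q$.

\begin{theorem}\label{T3}
The conclusion of Theorem \ref{T2} holds for $K$ with $m=1$ if and only if $K$ splits no quaternion division algebra over $\Q$.
\end{theorem}

\begin{remark}
The condition says that a conic over $\Q$ with a $K$-point already has a $\Q$-point. It holds when $[K:\Q]$ is odd, and it fails when $K$ has a quadratic subfield. When it fails, we do not determine the least possible $m$. The families in Theorem \ref{T2} are built from units and ray class groups of specific number fields. We have not tabulated them.
\end{remark}

\subsection{Related Work}
Zywina \cite[\S14]{Zyw1} organized modular curves over $\Q$ into families by means of agreeable groups. Karabiyik \cite{Kar} proved that there are finitely many such families in each genus and computed them up to genus $24$. This gives the case $K=\Q$ of Theorem \ref{T1}. Zywina \cite{Zyw2} developed the group theory for arbitrary determinant and found the agreeable groups of genus at most $1$. Our proof of Theorem \ref{T1} is a short adaptation of these ideas, and the main new results are Theorems \ref{T2} and \ref{T3}. Derickx, Hashimoto, Najman and Shnidman \cite{DHNS} use twist families to give a conditional parametrization of the rational points on modular curves over $\Q$. They point to the failure of Kronecker--Weber as an obstacle over other fields.

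For twists by a cyclic group, Theorem \ref{T2} rests on the finiteness of $R$-equivalence on tori, due to Colliot-Th\'el\`ene and Sansuc \cite{CTS}. For the Klein four-group we use elementary moves modelled on the classical common slot lemma for quaternion algebras. The negative half of Theorem \ref{T3} is in the spirit of the results on non-parametric sets of Galois covers in \cite{KL,KLN}, though it does not use them.

\subsection{Overview}
Section \ref{sec:over} outlines the arguments. Sections \ref{sec:mod} and \ref{sec:tw} collect what we need about modular curves and twists. Section \ref{sec:ab} parametrizes the abelian twists of $\PP^1_K$ that come from $\Q$ and have a $K$-point. The three theorems are proved in Sections \ref{sec:p1}, \ref{sec:p2} and \ref{sec:p3}.

\subsection{Notations}
Number fields are subfields of $\mathbb C$, and homomorphisms of profinite groups are continuous. We write $K^\cyc$ for the field generated over $K$ by all roots of unity and identify $\Gal(K^\cyc/K)$ with $D_K$. A curve is \emph{nice} if it is smooth, projective and geometrically irreducible. We write $(a,b)$ for the Brauer class of a quaternion algebra, $(a,b)_\fp$ for the Hilbert symbol, $(a/\fp)$ for the quadratic residue symbol, and $\Nm\fa$ for the absolute norm of an ideal. The degree of a prime ideal is taken over $\Q$. Congruences modulo an ideal are multiplicative.

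From class field theory \cite{CF} we use the Chebotarev theorem, Artin reciprocity, the product formula for Hilbert symbols, the Hasse norm theorem for quadratic extensions, and the classification of quaternion algebras by their ramification. In particular, every ray class contains infinitely many primes of degree one.

\section{Overview of the Proofs}\label{sec:over}

Fix $H=G\cap\SL_2(\Zhat)$. The quotient by $H$ of its normalizer has an open centre. Hence the groups $G/H$ lie in finitely many abelian groups, which gives Theorem \ref{T1}.

Up to finite index, a homomorphism $\Gal(K^\cyc/K)\to\A$ is the restriction of a homomorphism $\chi\colon\Gal_\Q\to\A$. For Theorem \ref{T2} we must therefore parametrize those $\chi$ for which a certain conic over $K$ has a point. When $\A$ is cyclic, they come from the rational points of a torus. When $\A$ is the Klein four-group, they are the pairs $(d_1,d_2)$ of rational numbers with $(b_1d_1,b_2d_2)=0$ in $\Br K$, for fixed $b_1,b_2\in K^\times$. We define moves that preserve this equation and depend polynomially on free parameters. We then show that twelve moves take every solution into one fixed finite set. Reversing the moves produces the families.

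For the negative half of Theorem \ref{T3}, a one-parameter family yields a biquadratic cover of the parameter line. Using quadratic reciprocity, we construct twists that can occur only if this cover has exactly three branch points, all rational. Such covers account only for conics that have a point over $\Q$.

\section{Modular Curves and Modular Functions}\label{sec:mod}

Let $\F_N$ be the field of modular functions of level $N$ with Fourier coefficients in $\Q(\zeta_N)$, and let $\F=\bigcup_N\F_N$. By \cite[Theorem 6.6]{Shi}, the extension $\F/\Q(j)$ is Galois with group $\GL_2(\Zhat)/\{\pm I\}$. The algebraic closure of $\Q$ in $\F$ is $\Q^\cyc$, and a matrix acts on it through its determinant. We turn the usual right action into a left action by transposing, so our $X_G$ is the curve called $X_{G^t}$ in \cite{Rak}.

It follows that $K^\cyc$ is algebraically closed in $K\F$ and that
\[\Gal(K\F/K(j))=\{g\in\GL_2(\Zhat):\det g\in D_K\}/\{\pm I\}.\]
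For a $K$-admissible group $G$, let $X_G$ be the nice curve over $K$ with function field $(K\F)^G$, and let $\pi_G$ be the map given by $j$. Groups with larger determinant give nothing new, since after base change to $K$ they can be replaced by their intersection with $\det^{-1}(D_K)$. By Galois theory, a nice curve $X$ over $K$ with a nonconstant map to the $j$-line is modular if and only if $K(X)$ embeds in $K\F$ over $K(j)$.

Put $H=G\cap\SL_2(\Zhat)$. Then $K^\cyc(X_G)=(K\F)^H$. The genus of $X_G$ is that of the congruence subgroup $H\cap\SL_2(\ZZ)$, which is dense in $H$. Dennin \cite{Den} proved that there are only finitely many congruence subgroups of each genus. So the groups $H$ occurring in genus $g$ belong to a finite set that does not depend on $K$.

\section{Twists}\label{sec:tw}

\subsection{Background and preliminaries}
Let $\Aut_K(X,\pi)$ be the group of $K$-automorphisms of $X$ that preserve $\pi$, and let $\A$ be an abelian subgroup. For a homomorphism $\gamma\colon\Gal_K\to\A$, the \emph{twist} $X^\gamma$ is the form of $X$ on whose geometric points $\sigma$ acts by $\gamma(\sigma)\circ\sigma$. Both $\pi$ and the action of $\A$ descend to $X^\gamma$, and $(X^\gamma)^\delta=X^{\gamma\delta}$. We usually omit $\pi$ from the notation.

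We identify $\gamma$ with the $\A$-torsor $Z$ on which Galois acts through $\gamma^{-1}$. Then $X^\gamma=(X\times Z)/\A$. For $\chi\colon\Gal_\Q\to\A$, we write $X^\chi$ for the twist by the restriction of $\chi$ to $\Gal_K$.

\subsection{Twists that are modular}

\begin{lemma}\label{L:twist}\hfill
\begin{enumerate}
\item[(i)] If $(X,\pi)$ is modular and $\gamma$ factors through $D_K$, then $X^\gamma$ is modular.
\item[(ii)] Let $G,G'$ be $K$-admissible groups with the same intersection $H$ with $\SL_2(\Zhat)$. Suppose that both lie in a subgroup $\mathcal G\subseteq\GL_2(\Zhat)$ in which $H$ is normal with abelian quotient. Then $\A=(\mathcal G\cap\SL_2(\Zhat))/H$ embeds in $\Aut_K(X_G,\pi_G)$, and $(X_{G'},\pi_{G'})$ is the twist of $(X_G,\pi_G)$ by a homomorphism $D_K\to\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $K(X^\gamma)\subseteq K^\cyc(X)\subseteq K\F$.

For (ii), let $s\colon D_K\to G/H$ and $s'\colon D_K\to G'/H$ be the inverses of the determinant. The group $\A$ acts faithfully and $K^\cyc(j)$-linearly on $(K\F)^H=K^\cyc(X_G)$. It commutes with $s(D_K)$, which gives the Galois action for the model $X_G$. So the action of $\A$ is defined over $K$. Since $\mathcal G/H$ is abelian, $\gamma=s's^{-1}$ is a homomorphism $D_K\to\A$. The field $K(X_{G'})$ is the fixed field of the elements $\gamma(u)s(u)$, and this is $K(X_G^\gamma)$.
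\end{proof}

\subsection{From torsors to rational functions}
Suppose that $X$ has genus $0$. Put
\[S(X,\A)=\{\chi\in\Hom(\Gal_\Q,\A):X^\chi(K)\ne\emptyset\}.\]
Let $Z\to U$ be an $\A$-torsor over a nonempty open set $U\subseteq\Aff^m_\Q$. We say that $Z$ \emph{splits} $X$ if the twist of $X$ by the generic fibre of $Z$ has a point over $K(v_1,\dots,v_m)$.

\begin{lemma}\label{L:spread}
If $Z\to U$ splits $X$, then there are finitely many $m$-parameter families whose members are, up to isomorphism, exactly the twists of $(X,\pi)$ by the fibres $Z_v$ with $v\in U(\Q)$.
\end{lemma}

\begin{proof}
The quotient $\mathcal X=(X\times Z_K)/\A$ is a smooth conic bundle over $U_K$, and $\pi$ induces a finite morphism $\mathcal X\to\PP^1\times U_K$. Its fibre at $v$ is the twist by $Z_v$. The Brauer group of a regular integral variety injects into that of its function field \cite[IV.2.6]{Mil}. So $\mathcal X$ has trivial Brauer class and is the projectivization of a vector bundle.

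Cover $U_K$ by finitely many open sets $W_k$ over which $\mathcal X\simeq\PP^1\times W_k$. Let $U_k\subseteq U$ be the complement of the image of $U_K\setminus W_k$. It is open, and $(U_k)_K\subseteq W_k$. A rational point of $U$ has only one preimage in $U_K$, so it lies in some $U_k$. The restrictions to the nonempty $U_k$ are the required families.
\end{proof}

\section{Abelian Families of Twists}\label{sec:ab}

Put $n=[K:\Q]$. This section is devoted to the following statement.

\begin{proposition}\label{P:main}
Let $X=\PP^1_K$ and let $\A\subseteq\PGL_2(K)$ be a finite abelian group. There are finitely many $\A$-torsors $Z_k\to U_k\subseteq\Aff^m_\Q$, each splitting $X$, such that every element of $S(X,\A)$ is the fibre of some $Z_k$ over a point of $U_k(\Q)$. Here $m$ depends only on $n$.
\end{proposition}

It is enough to bound $m$ in terms of $n$, since we may add unused variables. A finite abelian subgroup of $\PGL_2(\mathbb C)$ is cyclic or a Klein four-group, and we treat these cases in turn.

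\subsection{Cyclic groups}
The next lemma is essentially in \cite{CTS}. We give a direct proof, which also bounds the dimension.

\begin{lemma}\label{L:torus}
Let $T'$ be a torus over $\Q$ that is split by a finite Galois extension $L$. There is a product $P$ of tori $\Res_{F/\Q}\Gm$ and a homomorphism $\varphi\colon P\to T'$ such that $\varphi(P(\Q))$ has finite index in $T'(\Q)$. The dimension of $P$ is bounded in terms of $\dim T'$ and $[L:\Q]$.
\end{lemma}

\begin{proof}
Let $\Gamma=\Gal(L/\Q)$ and let $Y$ be the cocharacter lattice, so that $T'(\Q)=(Y\otimes L^\times)^\Gamma$. For each subgroup $\Delta\subseteq\Gamma$ and each $\lambda$ in a basis of $Y^\Delta$, take a factor $\Res_{L^\Delta/\Q}\Gm$, mapping to $T'$ by $z\mapsto\Nm_{L^\Delta/\Q}\lambda(z)$. This defines $P$ and $\varphi$.

Choose a finite set $\Sigma$ of primes, containing those ramified in $L$, such that the $\Sigma$-integers of each subfield of $L$ form a principal ideal domain. Let $\fP$ be a prime of $L$ above $p\notin\Sigma$, with decomposition group $\Delta$. For $t\in T'(\Q)$, the valuation $\lambda=\ord_\fP t$ lies in $Y^\Delta$. Let $z$ generate the prime below $\fP$ in the $\Sigma$-integers of $L^\Delta$. Then $\Nm_{L^\Delta/\Q}\lambda(z)$ lies in $\varphi(P(\Q))$. It has the same valuations as $t$ above $p$ and is a unit away from $\Sigma\cup\{p\}$.

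Hence the cokernel of $\varphi$ on rational points is a quotient of $(Y\otimes\mathcal O_{L,\Sigma}^\times)^\Gamma$, so it is finitely generated. The factors with $\Delta=1$ show that $t^{|\Gamma|}=\Nm_{L/\Q}t$ lies in $\varphi(P(\Q))$. So the cokernel is finite.
\end{proof}

Suppose that $\A$ is cyclic. It lies in a one-dimensional torus $T\subseteq\PGL_{2,K}$. The complement in $X$ of the two fixed points of $T$ is a trivial $T$-torsor. A genus $0$ curve with a rational point has infinitely many. Therefore, over any extension of $K$, the twist of $X$ by an $\A$-torsor has a point if and only if the induced $T$-torsor is trivial.

Put $R=\Res_{K/\Q}T$ and $T'=R/\A$, using $\A\subseteq T(K)=R(\Q)$. For each field $E\supseteq\Q$ we have an exact sequence
\[T'(E)\to H^1(E,\A)\to H^1(E,R)=H^1(K\otimes E,T).\]
Thus $S(X,\A)$ is the set of fibres of $R\to T'$ over $T'(\Q)$. Moreover, any pullback of this torsor to an open subset of an affine space splits $X$. The torus $T'$ has dimension $n$ and has a Galois splitting field of degree at most $2^nn!$. Take $P$ and $\varphi$ from Lemma \ref{L:torus}, and let $t_k$ represent the cosets of $\varphi(P(\Q))$. The variety $P$ is open in an affine space. The pullbacks of $R\to T'$ along the maps $t_k\varphi\colon P\to T'$ prove Proposition \ref{P:main} in this case.

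\subsection{The Klein four-group: moves}
Now let $\A\simeq(\ZZ/2\ZZ)^2$. The group $\A$ acts on the anticanonical sections of $X$ through its three nontrivial characters. In a basis of eigenvectors, $X$ is a conic $a_1X_1^2+a_2X_2^2+a_3X_3^2=0$ and $\A$ acts by changes of sign. Throughout, $\{i,j,k\}=\{1,2,3\}$ and $b_i=-a_ja_k$.

Twisting multiplies each $a_i$ by a scalar $x_i$, and the torsor is recorded by the square classes $d_i=x_jx_k$. So an $\A$-torsor over a field $E\supseteq\Q$ is a triple $(d_1,d_2,d_3)$ in $E^\times/E^{\times2}$ with product $1$. We often specify it by the pair $(d_1,d_2)$. The twisted conic has Brauer class
\begin{equation}\label{E:class}
(b_id_i,\,b_jd_j)\in\Br(K\otimes E),
\end{equation}
for any $i\ne j$. Let $S(E)$ be the set of triples for which this class vanishes. Then $S(\Q)=S(X,\A)$.

Let $M$ be the Galois closure over $\Q$ of $K(\sqrt{-1},\sqrt{b_1},\sqrt{b_2},\sqrt{b_3})$, and let $\Gamma=\Gal(M/\Q)$. The field $M$ is totally complex, and its degree is bounded in terms of $n$. Consider the pairs $(F,c)$ in which $F$ is a subfield of $M$ and $c$ runs through representatives of $(F^\times\cap M^{\times2})/F^{\times2}$. Let $\mathcal P_i$ be the finite set of such pairs for which $b_i\otimes c$ is a square in $K\otimes F$. It contains $(M,1)$.

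For $d\in E^\times$, let $\NN_i(E,d)$ be the set of nonzero values of
\begin{equation}\label{E:poly}
w^2\prod_{(F,c)\in\mathcal P_i}\Nm_{F\otimes E/E}\big(\alpha_{F,c}^2-cd\,\beta_{F,c}^2\big),\qquad w\in E,\quad \alpha_{F,c},\beta_{F,c}\in F\otimes E.
\end{equation}
This is the subgroup of $E^\times$ generated by squares and by norms from the \'etale algebras $(F\otimes E)[\sqrt{cd}]$. It depends only on the square class of $d$. After choosing bases of the fields $F$, the expression \eqref{E:poly} is a polynomial over $\Q$ in $d$ and a bounded number of other variables.

An \emph{$i$-move} over $E$ keeps $d_i$ fixed and multiplies $d_j$ and $d_k$ by one element of $\NN_i(E,d_i)$. The identity is an $i$-move, and so is the inverse of an $i$-move.

\begin{lemma}\label{L:move}
Moves preserve $S(E)$.
\end{lemma}

\begin{proof}
Let $(F,c)\in\mathcal P_i$ and $E'=(F\otimes E)[\sqrt{cd_i}]$. The element $b_id_i=(b_ic)(cd_i)c^{-2}$ is a square in $K\otimes E'$. By the projection formula, $(b_id_i,\Nm_{E'/E}z)=0$ for all $z\in E'^\times$. So an $i$-move does not change \eqref{E:class}.
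\end{proof}

\subsection{Exchanging primes}
Let $\Sigma$ be a finite set of primes containing $2$, the primes ramified in $M$, and the primes above which some $b_i$ is not a unit. A prime $p\notin\Sigma$ has \emph{type $i$} for a triple if $d_j$ and $d_k$ have odd valuation at $p$. In that case $d_i$ has even valuation. If $p$ has no type, then all three valuations are even. When $d$ has even valuation at $p$, we put $(d/p)=1$ if $d\in\Q_p^{\times2}$ and $(d/p)=-1$ otherwise.

\begin{lemma}\label{L:local}
Suppose that $p$ has type $i$ for a triple in $S(\Q_p)$. Let $\fP$ be a prime of $M$ above $p$, and let $F$ be its decomposition field, embedded in $\Q_p$ by $\fP$. Then $d_i$ is a square in $M_\fP$, and there is a pair $(F,c)\in\mathcal P_i$ with $cd_i\in\Q_p^{\times2}$. In particular, $\NN_i(\Q_p,d_i)=\Q_p^\times$.
\end{lemma}

\begin{proof}
At each place of $K$ above $p$, the element $b_id_i$ has even valuation and $b_jd_j$ has odd valuation. Since \eqref{E:class} vanishes, $b_id_i$ is a square in $K\otimes\Q_p$. As $b_i$ is a square in $M$, it follows that $d_i$ is a square in $M_\fP$.

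Completion at $\fP$ is a degree-preserving bijection from the subextensions of $M/F$ to those of $M_\fP/\Q_p$. So $\Q_p(\sqrt{d_i})=\Q_p(\sqrt c)$ for some $c\in F^\times\cap M^{\times2}$. Then $cd_i$ is a square in $\Q_p$, and $b_i\otimes c$ is a square in $K\otimes\Q_p=(K\otimes F)\otimes_F\Q_p$. Each factor of $K\otimes F$ is $F$-isomorphic to a field $F_1$ between $F$ and $M$. The image of $b_i\otimes c$ in $F_1$ is a square both in $M$ and in $(F_1)_\fP$, hence in $M\cap(F_1)_\fP=F_1$. Thus $(F,c)\in\mathcal P_i$. The last assertion holds because $\Q_p$ is a factor of $(F\otimes\Q_p)[\sqrt{cd_i}]$.
\end{proof}

\begin{lemma}\label{L:exchange}
Suppose that $p$ has type $i$ for a triple in $S(\Q)$. Let $p'\notin\Sigma$ be another prime at which $d_i$ has even valuation. Assume that $p$ and $p'$ have the same Frobenius class in $\Gamma$ and that $(d_i/p)=(d_i/p')$. Let $\Lambda'$ be a finite set of primes other than $p,p'$. Then there are infinitely many primes $q$, split completely in $M$, such that $pp'q$ lies in $\NN_i(\Q,d_i)$ and is a square in $\Q_\ell$ for every $\ell\in\Lambda'$.
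\end{lemma}

\begin{proof}
The field $M'=M(\sqrt{d_i})$ is Galois over $\Q$ and unramified at $p$ and $p'$. By assumption it has primes above $p$ and $p'$ with the same Frobenius element $\sigma$. Let $F'$ be the fixed field of $\sigma$, and let $\fp,\fp'$ be the primes of $F'$ below them. They have norms $p,p'$ and the same Artin symbol in the cyclic extension $M'/F'$. By Lemma \ref{L:local}, the decomposition field $F'$ contains $F(\sqrt{cd_i})$ for some $(F,c)\in\mathcal P_i$. So norms from $F'$ to $\Q$ lie in $\NN_i(\Q,d_i)$.

Take a modulus of $F'$, prime to $\fp\fp'$, that is divisible by the conductor of $M'/F'$, by all real places, and by high powers of the primes above $\Lambda'$. Let $\fq$ be a prime of degree one and large norm $q$ in the ray class of $\fp'\fp^{-1}$. Its Artin symbol is trivial, so $q$ splits completely in $M'$. We have $\fq\fp/\fp'=(z)$ with $z$ congruent to $1$. Then $\Nm_{F'/\Q}z=pq/p'$ lies in $\NN_i(\Q,d_i)$ and is a square at each $\ell\in\Lambda'$. Now multiply by $p'^2$.
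\end{proof}

\subsection{Reduction to a finite set}
We make the following choices once and for all.
\begin{itemize}
\item For each $i$, each conjugacy class $C\subseteq\Gamma$ and each sign $\epsilon$, choose a prime $\ell_{i,C,\epsilon}\notin\Sigma$ with Frobenius class $C$. Take these primes distinct, and let $\Lambda$ be the set of them.
\item Put $\Sigma'=\Sigma\cup\Lambda$ and $\fm=4\prod_{p\in\Sigma'}p$. An element of $M^\times$ congruent to $1$ modulo $\fm$ is a square at every place above $\Sigma'$.
\item Choose a finite set $\mathcal Q$ of degree one primes of $M$ representing the ray classes modulo $\fm$.
\item For each $\fq_0\in\mathcal Q$, choose a finite set $\mathcal R(\fq_0)$ of degree one primes representing the ray classes modulo $\fm\,\Nm\fq_0$.
\end{itemize}

Call a pair \emph{reduced} if it is written as
\[(d_1,d_2)=(s_1\Nm\fa_1,\ s_2\Nm\fa_2),\]
where $s_1,s_2$ are squarefree integers supported on $\Sigma'$, and $\fa_1,\fa_2$ are integral ideals of $M$ whose norms are squarefree and prime to $\Sigma'$.

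\begin{lemma}\label{L:ray}
Consider a reduced pair in $S(\Q)$, and let $\{i,j\}=\{1,2\}$. Let $\eta\in M^\times$ be congruent to $1$ modulo $\fm$. Suppose that $\fq=\eta\fa_j$ is a prime of degree one and that $(d_i,\eta)_\fP=1$ for every prime $\fP$ of $M$ dividing $\Nm\fa_i$. Then replacing $\fa_j$ by $\fq$ is an $i$-move.
\end{lemma}

\begin{proof}
The symbol $(d_i,\eta)_\fP$ is trivial above $\Sigma'$, where $\eta$ is a square. It is trivial at the divisors of $\Nm\fa_i$ by assumption. If $\fP$ divides $\fa_j$ but not $\Nm\fa_i$, then the prime below it has type $i$, so $d_i$ is a square in $M_\fP$ by Lemma \ref{L:local}. At every other prime except possibly $\fq$, both entries are units. By the product formula the symbol is trivial everywhere. The Hasse norm theorem shows that $\eta$ is a norm from $M[\sqrt{d_i}]$. Since $(M,1)\in\mathcal P_i$, we get $\Nm\fq/\Nm\fa_j=\Nm_{M/\Q}\eta\in\NN_i(\Q,d_i)$.
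\end{proof}

Let $S_0$ be the finite set of elements of $S(\Q)$ represented by reduced pairs $(s_1\Nm\fp_0,s_2\Nm\fq_0)$ with $\fq_0\in\mathcal Q$ and $\fp_0\in\mathcal R(\fq_0)$.

\begin{proposition}\label{P:twelve}
Every element of $S(\Q)$ can be taken into $S_0$ by twelve moves, whose indices are $1,2,3,1,2;\ 1,2,3;\ 1,2,1,2$ in this order.
\end{proposition}

\begin{proof}
\emph{Step 1: the auxiliary primes.} We use the first five moves to arrange that
\begin{equation}\label{E:aux}
\ell_{i,C,\epsilon}\text{ has no type, and }(d_i/\ell_{i,C,\epsilon})=\epsilon,
\end{equation}
for all $i,C,\epsilon$. First fix one prime $\ell=\ell_{i,C,\epsilon}$ and work over $\Q_\ell$. If $\ell$ has a type, then by Lemma \ref{L:local} one of the first three moves removes it. Once all valuations are even, the groups $\NN_j(\Q_\ell,d_j)$ contain all units, because $(M\otimes\Q_\ell)[\sqrt{d_j}]$ is unramified. So one of the next two moves can give $(d_i/\ell)$ either value. The remaining moves are taken to be the identity.

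The result of five moves is a polynomial function of the variables in \eqref{E:poly}, and \eqref{E:aux} is an $\ell$-adically open condition on them. Weak approximation in affine space now gives five moves over $\Q$ that work for all $\ell\in\Lambda$ at once.

\emph{Step 2: passing to a reduced pair.} Call a prime \emph{fresh} if it is outside $\Sigma'$, is not the norm of a member of $\mathcal Q$, has no type for the current triple, and has not been used before. For $i=1,2,3$ in turn, do the following.

Sort the primes $p\notin\Sigma'$ of type $i$ according to their Frobenius class $C$ and the sign $\epsilon=(d_i/p)$. If one of these sets has odd size, add $\ell_{i,C,\epsilon}$ to it. Divide each set into pairs $\{p,p'\}$ with $p$ of type $i$. By \eqref{E:aux}, Lemma \ref{L:exchange} applies to each pair with $\Lambda'=\Lambda\setminus\{p'\}$, and we choose the resulting prime $q$ to be fresh. Perform the $i$-move whose multiplier is the product of all the numbers $pp'q$.

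After this move, the primes of type $i$ outside $\Sigma'$ are exactly the new primes $q$. The primes of the other two types are unchanged. The multiplier is a square at each $\ell_{j,C,\epsilon}$ with $j\ne i$, so \eqref{E:aux} persists for those primes.

After the three moves, every prime outside $\Sigma'$ that has a type splits completely in $M$. Choosing one prime of $M$ above each, we obtain a reduced pair $(s_1\Nm\fa_1,s_2\Nm\fa_2)$. The integer $\Nm\fa_1$ is prime to the norms of the members of $\mathcal Q$.

\emph{Step 3: replacing $\fa_2$ by a prime.} By weak approximation, choose $\eta_0\equiv1\pmod\fm$ such that
\[\ord_\fP\eta_0=-\ord_\fP\fa_2\quad\text{and}\quad(d_1,\eta_0)_\fP=1\qquad\text{for all }\fP\mid\Nm\fa_1.\]
These local conditions can be met: $d_1$ has valuation one at $\fP$, so multiplying $\eta_0$ by a nonsquare unit changes the sign of the symbol. Take a degree one prime $\fq$ in the ray class of $\eta_0\fa_2$ modulo $\fm\,\Nm\fa_1$, with $q=\Nm\fq$ fresh. By Lemma \ref{L:ray}, a $1$-move leads to $(s_1\Nm\fa_1,s_2q)$.

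\emph{Step 4: replacing $\fa_1$ by a suitable prime.} Write $\fq_0=\theta\fq$ with $\fq_0\in\mathcal Q$ and $\theta\equiv1\pmod\fm$, and put $q_0=\Nm\fq_0$. The integers $\fm$, $q$, $q_0$ and $\Nm\fa_1$ are pairwise coprime, and the conjugates of $\fq_0$ are distinct. Choosing a ray class modulo $\fm qq_0$, we find a degree one prime $\fp=\xi\fa_1$ with fresh norm $p$ such that
\[\xi\equiv1\pmod{\fm q}\quad\text{and}\quad(\xi/\sigma\fq_0)=(\sigma\theta/\fa_1)\qquad\text{for all }\sigma\in\Gamma.\]
By Lemma \ref{L:ray}, a $2$-move leads to $(s_1p,s_2q)$. The product formula for $\sigma\theta$ and $\xi$ reads
\[(\xi/\sigma\fq_0)\,(\xi/\sigma\fq)\,(\sigma\theta/\fa_1)\,(\sigma\theta/\fp)=1.\]
Hence $(\sigma\theta/\fp)=1$ for all $\sigma$. In other words, $\theta$ is a square at every prime above $p$.

\emph{Step 5: reaching $S_0$.} By Step 4, Lemma \ref{L:ray} applies with $\eta=\theta$, and a $1$-move leads to $(s_1p,s_2q_0)$. Finally, write $\fp_0=\xi'\fp$ with $\fp_0\in\mathcal R(\fq_0)$ and $\xi'\equiv1\pmod{\fm q_0}$. Lemma \ref{L:ray} gives a $2$-move to $(s_1\Nm\fp_0,s_2q_0)$, which lies in $S_0$.
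\end{proof}

\subsection{Concluding the proof of Proposition \ref{P:main}}
Start from a representative of an element of $S_0$. Apply twelve moves in the reverse of the above order, each with its own independent variables in \eqref{E:poly}. The result is a pair of nonzero polynomials $d_1,d_2\in\Q[v_1,\dots,v_m]$, with $m$ bounded in terms of $n$. Their square roots define an $\A$-torsor over the open set $d_1d_2\ne0$. This torsor splits $X$, by Lemma \ref{L:move} with $E=\Q(v_1,\dots,v_m)$. Since moves are reversible, Proposition \ref{P:twelve} shows that each element of $S(\Q)$ is a rational fibre of one of these finitely many torsors. \qed

\section{Proof of Theorem \ref{T1}}\label{sec:p1}

Let $G$ be a $K$-admissible group of genus $g$, let $H=G\cap\SL_2(\Zhat)$, and let $N$ be the level of $H$. Let $Z_H\subseteq\GL_2(\Zhat)$ be the normal subgroup generated by the scalars and the kernel of reduction modulo $N$. The commutator of an element of $Z_H$ with any matrix has determinant $1$ and is trivial modulo $N$, so it lies in $H$. Also $G/H\simeq D_K$ is abelian. Hence $H$ is normal in $\mathcal G=GZ_H$ with abelian quotient.

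There are finitely many possibilities for $H$ by \S\ref{sec:mod}, and $\mathcal G$ is determined by its image in $\GL_2(\ZZ/N\ZZ)$. So the number of pairs $(H,\mathcal G)$ is at most a constant $r(g)$ independent of $K$. For each pair that occurs over $K$, choose one group $G_i$ giving rise to it. Put $X_i=X_{G_i}$ and $\A_i=(\mathcal G\cap\SL_2(\Zhat))/H$. By Lemma \ref{L:twist}(ii), every curve belonging to this pair is a twist of $X_i$ by a homomorphism $D_K\to\A_i$. By Lemma \ref{L:twist}(i), all such twists are modular. \qed

\section{Proof of Theorem \ref{T2}}\label{sec:p2}

Let $\A$ be a finite abelian group. By Kronecker--Weber, $\Hom(\Gal_\Q,\A)=\Hom(\Zhat^\times,\A)$. The restriction map
\begin{equation}\label{E:res}
\Hom(\Zhat^\times,\A)\to\Hom(D_K,\A)
\end{equation}
has finite cokernel. Indeed, the obstruction to extending a homomorphism lies in the finite group $\operatorname{Ext}^1(\Zhat^\times/D_K,\A)$, and any extension is continuous because $D_K$ is open.

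By Theorem \ref{T1}, the genus $0$ modular curves over $K$ are therefore the union of finitely many sets of the form
\[\{X^\chi:\chi\in\Hom(\Gal_\Q,\A)\}.\]
Discard the sets in which no curve has a $K$-point. In each remaining set, replace $X$ by a twist so that $X=\PP^1_K$. Apply Proposition \ref{P:main} and then Lemma \ref{L:spread}. We obtain finitely many $m$-parameter families whose members include every $X^\chi$ with a $K$-point. Each member is of the form $X^\chi$, so it is modular. \qed

\section{Proof of Theorem \ref{T3}}\label{sec:p3}

\subsection{When one parameter suffices}
Suppose that $K$ splits no quaternion division algebra over $\Q$. A quadratic field splits the algebra ramified at two of its inert primes, so $K$ has no quadratic subfield. Hence $e=[\Zhat^\times:D_K]=[K\cap\Q^\cyc:\Q]$ is odd.

Take $G$, $H$, $\mathcal G$ and $\A$ as in \S\ref{sec:p1}, with $g=0$. Let $s\colon D_K\to G/H$ be the inverse of the determinant. Since $\mathcal G$ contains the scalars, the formula
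\[u\mapsto s(u^e)\cdot u^{(1-e)/2}I\]
defines a homomorphism $\Zhat^\times\to\mathcal G/H$ that is a section of the determinant. Its image is $G_0/H$ for a $\Q$-admissible group $G_0$. Let $X_0$ be the curve $X_{G_0}$ over $\Q$. By Lemma \ref{L:twist}, the group $\A$ acts on $X_0$ over $\Q$, and the modular curves over $K$ belonging to $(H,\mathcal G)$ are twists of $(X_0)_K$ by elements of $\Hom(D_K,\A)$.

Since $e$ is odd, the map \eqref{E:res} is surjective on $2$-primary parts. So we need only consider the sets $\{X^\chi\}_\chi$ for finitely many curves $X=(X_0)_K^\delta$, where $\delta\colon D_K\to\A$ has odd order. Over any extension of $K$, the twists of $X$ and of $X_0$ by the same $\A$-torsor become isomorphic over a further extension of odd degree. So one of these conics has a point if and only if the other does. Together with the hypothesis on $K$, this gives
\[S(X,\A)=\{\chi:X_0^\chi(K)\ne\emptyset\}=\{\chi:X_0^\chi(\Q)\ne\emptyset\}.\]

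Suppose that this set is nonempty. Then $X_0/\A\simeq\PP^1_\Q$. Let $U\subseteq\Aff^1_\Q$ be the complement of the branch locus, and let $Z\subseteq X_0$ be its inverse image. If $X_0^\chi$ has a rational point, then it has one above some $v\in U(\Q)$, and then $\chi$ is the class of $Z_v$. The twist of $X_0$ by the generic fibre of $Z$ has a point, given by the diagonal of $Z\times Z$. Thus $Z$ splits $X$, and Lemma \ref{L:spread} provides the required one-parameter families.

\subsection{A descent obstruction}
From now on, suppose that $K$ splits a quaternion division algebra over $\Q$. Put $\Theta=\Q^\times\cap K^{\times2}$. Elements of $\Theta$ have even valuation at every prime unramified in $K$.

\begin{lemma}\label{L:seed}
There are $x_0,y_0\in\Q^\times$ such that $K$ splits $(x_0,y_0)$, while $(\mu x_0,\nu y_0)\ne0$ in $\Br\Q$ for all $\mu,\nu\in\Theta$.
\end{lemma}

\begin{proof}
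If $\Theta=\Q^{\times2}$, this is the hypothesis. Otherwise, choose three odd primes $\ell_1,\ell_2,\ell_3$, unramified in $K$, with the same nontrivial Frobenius element in $\Q(\sqrt\Theta)\subseteq K$. They are all inert in some quadratic subfield of $K$. So the quaternion algebra ramified exactly at $\ell_1$ and $\ell_3$ is split by $K$. It is also split by $\Q(\sqrt{x_0})$ for $x_0=\ell_1\ell_2\ell_3$, so it has the form $(x_0,y_0)$.

Multiplying $y_0$ by a norm from $\Q(\sqrt{x_0})$, we may assume that it is a unit at $\ell_1$ and $\ell_2$. Then $(y_0/\ell_1)=-1$ and $(y_0/\ell_2)=1$. For $k=1,2$ we have $(\mu x_0,\nu y_0)_{\ell_k}=(\nu y_0/\ell_k)$. Since $(\nu/\ell_1)=(\nu/\ell_2)$, one of these two symbols is $-1$.
\end{proof}

\begin{proposition}\label{P:descent}
Consider finitely many pairs $(f,h)$ of elements of $K(v)^\times$, each satisfying $(f,h)=0$ in $\Br K(v)$. Infinitely many classes in $(K^\times/K^{\times2})^2$ are represented by pairs $(x,y)$ of rational numbers with $(x,y)=0$ in $\Br K$, but by no pair $(f(v),h(v))$ with $v\in\Q$.
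\end{proposition}

\begin{proof}
Changing the coordinate $v$ by an element of $\PGL_2(\Q)$, or multiplying $f$ and $h$ by squares, affects only finitely many classes. So we may assume that all the $f$ and $h$ are squarefree polynomials of even degree.

Take $x_0,y_0$ from Lemma \ref{L:seed}. Let $L$ be a totally complex Galois number field containing $K$ and the roots of all our polynomials. Choose a finite set $\Sigma$ of primes, containing $2$ and the primes ramified in $L$, and let $R$ be the ring of $\Sigma$-integers of $L$. Enlarge $\Sigma$ so that $R$ is a principal ideal domain containing the roots, and so that the following are units: $x_0$, $y_0$, the leading coefficients, and all nonzero differences between conjugates of roots.

Call a prime of $L$ \emph{good} if it has degree one and has a generator congruent to $1$ modulo $4\prod_{\ell\in\Sigma}\ell$. Conjugates of good primes are good. The norm of a good prime is a square in $\Q_\ell$ for each $\ell\in\Sigma$. By the product formula, every unit of $R$ is a square modulo a good prime $\fp$. So $(\fa/\fp)$ is well defined, by means of a generator, for ideals $\fa$ of $R$ prime to $\fp$. The product formula also gives $(\fp/\fq)=(\fq/\fp)$ for distinct good primes.

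Using ray classes, choose successively good primes $\fp_1,\fp_2,\fp_3$ with distinct norms $p_1,p_2,p_3$ as follows. For $i<j$ and $\sigma\in\Gal(L/\Q)$, require that $(\fp_j/\sigma\fp_i)=-1$ exactly when $\sigma=1$. Reciprocity and Galois invariance then give
\begin{equation}\label{E:pattern}
(\sigma\fp_j/\fp_i)=-1\iff\sigma=1\qquad\text{for all }i\ne j.
\end{equation}
In particular $(p_j/p_i)=-1$. Put
\[x=x_0p_1p_3,\qquad y=y_0p_2p_3.\]
The classes $(x,y)$ and $(x_0,y_0)$ agree at $\infty$ and at the primes of $\Sigma$. Since $-1,x_0,y_0$ are squares modulo $p_i$, we have $(x,y)_{p_i}=(p_jp_k/p_i)=1$. Hence $(x,y)=(x_0,y_0)$ in $\Br\Q$, and $K$ splits this class. The $p_i$ can be arbitrarily large, so we obtain infinitely many classes in $(K^\times/K^{\times2})^2$.

Suppose that $f(v)\in xK^{\times2}$ and $h(v)\in yK^{\times2}$ for one of our pairs, where $v=\alpha/\beta$ with $\alpha,\beta$ coprime integers. Let $E_1$, $E_2$ and $E_3$ be the sets of roots of $f$ only, of $h$ only, and of both. For these roots $e$, the elements $\alpha-e\beta$ of $R$ are pairwise coprime. Let $\fa_e$ be the squarefree part of the ideal $(\alpha-e\beta)R$. Since $f$ and $h$ have even degree, the products of the $\fa_e$ over $E_1\cup E_3$ and over $E_2\cup E_3$ are $p_1p_3R$ and $p_2p_3R$. Therefore
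\[\prod_{e\in E_j}\fa_e=p_jR\qquad(j=1,2,3).\]

Fix $i\ne j$. The prime $\fp_i$ divides $\alpha-e'\beta$ for some $e'\in E_i$, and it does not divide $\beta$. For $e\in E_j$ we have $\alpha-e\beta\equiv(e'-e)\beta\pmod{\fp_i}$. Thus $(\fa_e/\fp_i)=(\beta/\fp_i)$ is independent of $e\in E_j$. By \eqref{E:pattern}, this symbol is $-1$ exactly when $\fp_j$ divides $\fa_e$, which happens for exactly one $e\in E_j$. So $E_j$ has a single element $e_j$.

Now $p_j$ divides $\alpha-e_j\beta$ and all its conjugates, so it divides $(e_j-\sigma e_j)\beta$ for every $\sigma$. By the choice of $\Sigma$, this forces $e_j\in\Q$. Let $w\in\Q(v)$ be the M\"obius transformation taking $e_1,e_2,e_3$ to $0,1,\infty$. Up to squares we have $f=cw$ and $h=c'(1-w)$ with $c,c'\in K^\times$. The residues of the class $(f,h)$ at $w=0$ and $w=1$ are $c'$ and $c$. As this class vanishes, $c$ and $c'$ are squares in $K$.

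It follows that $w(v)=\mu x$ and $1-w(v)=\nu y$ with $\mu,\nu\in\Theta$. Hence $(\mu x,\nu y)=0$ in $\Br\Q$. So $(\mu x_0,\nu y_0)$ is trivial at $\infty$ and at the primes of $\Sigma$. It is trivial at the other primes because both entries have even valuation there. This contradicts Lemma \ref{L:seed}.
\end{proof}

\subsection{Concluding the proof}
Let $\lambda$ be Legendre's modular function. The function $t=\sqrt\lambda$ lies in $\F_4$, and $j=\pi_0(t)$ with
\[\pi_0(t)=\frac{256\,(t^4-t^2+1)^3}{t^4\,(t^2-1)^2}.\]
So $(\PP^1_K,\pi_0)$ is modular. A geometric automorphism of this pair preserves the set $\{0,\infty\}$ of poles of order $4$ and the set $\{\pm1\}$ of poles of order $2$. Hence the geometric automorphism group is $\A=\{t\mapsto\pm t^{\pm1}\}$.

Over a field $E\supseteq K$, the forms of $(\PP^1,\pi_0)$ are therefore classified by $H^1(E,\A)=(E^\times/E^{\times2})^2$. The embedding $t\mapsto(2t:t^2-1:t^2+1)$ turns $\A$ into the group of sign changes of the first two coordinates. We may thus normalize so that the form with class $(x,y)$ has underlying curve $xX_1^2+yX_2^2=X_3^2$. If $x,y\in\Q^\times$ and $(x,y)=0$ in $\Br K$, then this form is a modular curve by Lemma \ref{L:twist}(i), and it is isomorphic to $\PP^1_K$.

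Suppose that finitely many one-parameter families $(U,\Pi)$ contain all of these curves. Only families of degree $12$ are relevant. In the variety of rational functions of degree $12$, the orbit $O=\pi_0\circ\PGL_2$ is locally closed, and $\PGL_2\to O$ is an $\A$-torsor. The set $W\subseteq U_K$ on which $\Pi_v$ lies in $O$ is locally closed in a curve, so it is finite or dense open. In the first case the family contributes only finitely many forms of $\pi_0$.

In the second case, pull the torsor back to $W$. As $W$ has trivial Picard group, the pullback is given by the square roots of two units $f,h$ on $W$. Its fibre at $v$ is the torsor of isomorphisms between $(\PP^1,\Pi_v)$ and $(\PP^1,\pi_0)$. So the member at $v$ has class $(f(v),h(v))$. The generic member has underlying curve $\PP^1_{K(v)}$, so $(f,h)=0$ in $\Br K(v)$.

Proposition \ref{P:descent} now shows that infinitely many modular curves isomorphic to $\PP^1_K$ are missing from the families. This contradiction proves Theorem \ref{T3}. \qed

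\end{document}
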